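\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\I}{\mathrm i}
\newcommand{\veps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Mellit's theorem\\ on higher Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher Green's function $G_2(z,\I)$ of the modular group is an
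eigenfunction of the Laplacian with a logarithmic singularity at $\I$. Mellit
expressed it through the Abel--Jacobi map of an explicit higher cycle on the
square of an elliptic curve, and deduced a complex refinement of the
Gross--Zagier algebraicity conjecture for its CM values. We give a short proof
of his theorem, with the same cycle, constants and modulus. The computation of
an inhomogeneous Picard--Fuchs equation, on which the original proof rests, is
replaced by an elementary estimate. The rest follows from one instance of the
Stokes formula and the maximum principle.
\end{abstract}

\section*{Introduction}

Let $\Gamma=PSL_2(\Z)$, let $\HH$ be the upper half plane, and put
$\HH'=\HH\setminus\Gamma\I$. This note is about the higher Green's function
$G(z)=G_2^{\HH/\Gamma}(z,\I)$ of Gross and Zagier \cite{GZ}, which is
characterized by four properties:
\begin{enumerate}
\item $G$ is a smooth, real, $\Gamma$-invariant function on $\HH'$.
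\item $\Delta G=-2G$, where $\Delta=(z-\bar z)^2\partial_z\partial_{\bar z}$.
\item $G(z)=4\log|z-\I|+O(1)$ near $\I$.
\item $G(z)\to0$ as $\Im z\to\infty$.
\end{enumerate}
For this function the conjecture of \cite{GZ} and \cite{GKZ} reads as follows.

\begin{conjecture}
If $z\in\HH'$ is a CM point of discriminant $D$, then $\sqrt{-4D}\,G(z)$ is the
logarithm of an algebraic number.
\end{conjecture}

Mellit \cite{Mel} proved a more precise statement. Let $E$ be a curve
$y^2=x^3+ax+b$ with invariant $j(z)$. On $E\times E$ he considers the higher
cycle
\[
\cc=(W,f),\qquad W=\overline{\{x_1+x_2=0\}},\qquad f=y_1-\I y_2 .
\]
It has an Abel--Jacobi class $AJ[\cc]$, and an intersection number
$\cc\cdot Z\in\C^\times$ with every divisor $Z$. He also defines a complex lift
$\widehat G$ of the CM values, with $2\Re\widehat G=G$. These notions and the
cohomology class $Q_z$ are recalled below. Square roots of negative numbers are
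taken in $\HH$, and $\sqrt{-4D}$ is positive.

\begin{thm*}[{\cite[Theorem 5.2.1]{Mel}}]
For all $z\in\HH'$,
\[
G(z)=8\Re\Bigl(\tfrac1{\sqrt{-4}}AJ[\cc],\,Q_z\Bigr).
\]
If $z\in\HH'$ is a CM point of discriminant $D$, then the conjecture holds at
$z$, and every divisor $Z$ of class $2\sqrt D\,Q_z$ satisfies
\[
\sqrt{-4D}\;\widehat G(z)\equiv2\log(\cc\cdot Z)\pmod{\pi\I\Z}.
\]
\end{thm*}

The proof in \cite{Mel} computes the third derivative of the Abel--Jacobi
integral by means of hypercovers, iterated residues, an extension of
$\mathcal D$-modules and Laurent expansions on the Weierstrass family. It then
identifies the result using Eichler--Shimura theory. We need none of these. Our
main observation is that the right side of the first formula is an integral over
$E$ of a fixed function of the slope $\lambda$ of $W$, namely
\[
-4\int_E\Im\lambda\;\log\left|\frac{\lambda+\I}{\lambda-\I}\right|,
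\qquad \lambda^2=\frac{y^2}{2b-y^2},
\]
where $E$ carries its Haar probability measure. The integrand differs from
$\log(1+|y^2/2b|)$ by a function bounded by an absolute constant. Hence the
whole expression is $4\log|E_6(z)|+O(1)$ on the standard fundamental domain, and
so is $G$. This one estimate treats the point $\I$ and the cusp together, with no
study of degenerate fibres. Both functions satisfy (2), so they coincide. The
formula for $\widehat G$ is then a formal consequence.

The cycle, the lift and the plan of evaluating $AJ[\cc]$ on CM divisors are
Mellit's. Lemma~\ref{lem:eichler} and Proposition~\ref{prop:special} are special
cases of statements in \cite{Mel}, which we prove directly.
Proposition~\ref{prop:deriv} is a case of the horizontality of normal functions,
which goes back to Griffiths (see \cite[\S2]{CDKL}). The idea of recognizing a
real regulator as a Green's function from its differential equation and its
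singularities is also known. The closest precedent is the work of Chen, Doran,
Kerr and Lewis \cite{CDKL} and of Kerr \cite{Kerr}, who write the regulator of a
different cycle, on Kummer surfaces over $X(2)$, as an explicit integral over
$\C$. For general results relating cycles to Green's functions see Zhang
\cite{Zhang}, Sreekantan \cite{Sree}, and Doran and Kerr \cite{DK}. Algebraicity
is now known for arbitrary pairs of CM points, through regularized theta lifts
\cite{BEY,Li,BLY} and, in weight $4$ and level $1$, also through triangulated
categories of motives \cite{BF}. Those theorems cover more points, but they need
much more machinery and are not statements about $\cc$.

There are three sections. The first contains two lemmas on eigenfunctions. The
second derives the properties of $AJ[\cc]$ from the Stokes formula. The third
proves the estimate and the theorem. We take only definitions from \cite{Mel}.

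\section{Modular forms}

Here we recall the lifted values, and show how to recognize $G$ and
$\widehat G$.

\subsection{Notations}

Let $V$ be the space of polynomials $p=p_0+p_1X+p_2X^2$ over $\C$, with the
action of $SL_2(\C)$ in weight $-2$. Let $V^\Z$ consist of those with integer
coefficients. Put
\[
(p,q)=p_0q_2-\tfrac12p_1q_1+p_2q_0,\qquad
Q_z=\frac{(X-z)(X-\bar z)}{z-\bar z}=(X-z)+\frac{(X-z)^2}{z-\bar z}.
\]
The pairing is invariant, so it may be computed from expansions in powers of
$X-z$. The polynomial $Q_z$ has purely imaginary coefficients and depends
$\Gamma$-equivariantly on $z$. At a CM point of discriminant $D$ we have
$\sqrt D\,Q_z\in V^\Z$. The Maass raising operator from weight $0$ to weight $4$
is
\[
\delta^2F=\Bigl(\partial_z+\frac2{z-\bar z}\Bigr)\partial_zF
=\frac1{z-\bar z}\,\partial_z^2\bigl((z-\bar z)F\bigr).
\]

\begin{defn}[{\cite[\S\S1.5, 5.3]{Mel}}]\label{def:lift}
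Let $I:\HH'\to V/2\pi V^\Z$ be a smooth $\Gamma$-equivariant map with
$dI=\delta^2G(z)\,(X-z)^2dz$. The \emph{lifted value} of $G$ at a CM point $z$ is
$\widehat G(z)=-(I(z),Q_z)$.
\end{defn}

We will construct such an $I$. Two choices differ by a constant $2\pi p$, where
$p$ is $\Gamma$-invariant modulo $V^\Z$. Invariance under $X\mapsto X+1$ and
$X\mapsto-1/X$ makes $2p_2$, $p_1+p_2$ and $p_0-p_2$ integers, so $2p\in V^\Z$.
As $(V^\Z,V^\Z)=\frac12\Z$, the number $\sqrt{-4D}\,\widehat G(z)$ is well defined
modulo $\pi\I\Z$.

\subsection{Eigenfunctions of the Laplacian}

\begin{lem}\label{lem:max}
A bounded function $F$ with properties \textup{(1)} and \textup{(2)} is zero.
\end{lem}

\begin{proof}
The function
\[
B(z)=-G(z)+\sum_{(m,n)\ne(0,0)}\frac{(\Im z)^2}{|mz+n|^4}
\]
has properties (1) and (2), and tends to $+\infty$ both at $\I$ and at the cusp.
So for $\veps>0$ each of the functions $\pm F-\veps B$ attains a maximum on
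$\HH'$. At that point its image under $\Delta$ is nonnegative, so by (2) the
maximum is at most $0$. Thus $|F|\le\veps B$ for all $\veps>0$.
\end{proof}

Call a multivalued holomorphic function $A$ on $\HH'$ an \emph{Eichler integral
with integral periods} if, for every $\sigma\in\Gamma$ including the identity,
any branches of $A|_{-2}\sigma$ and $A$ differ locally by $2\pi\I\,p(z)$ with
$p\in V^\Z$.

\begin{lem}\label{lem:eichler}
Let $A$ be an Eichler integral with integral periods, and put
\[
\Phi=\frac{2\I A}{z-\bar z}-\I A'.
\]
Then $F=2\Re\Phi$ is single-valued and has properties \textup{(1)} and
\textup{(2)}. If $F=G$, then $\Phi(z)$ represents $\widehat G(z)$ at every CM
point $z\in\HH'$.
\end{lem}

\begin{proof}
Consider the Taylor polynomial of $-2\I A$,
\[
I(z)=-2\I\bigl(A(z)+A'(z)(X-z)+\tfrac12A''(z)(X-z)^2\bigr).
\]
A quadratic polynomial is its own Taylor polynomial, and the action in weight
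$-2$ preserves $V$ and the order of contact of two functions. Hence $I$ is well
defined and equivariant modulo $4\pi V^\Z$. We have $\Phi=-(I,Q_z)$, and
$(4\pi V^\Z,Q_z)\subset\I\R$. This gives (1). From
$\partial_{\bar z}\Phi=2\I A/(z-\bar z)^2$ we get $\Delta\Phi=-2\Phi$, which
gives (2).

The operator $\partial_z^2$ kills
$(z-\bar z)\overline\Phi=2\I\,\overline A+\I(z-\bar z)\overline{A'}$, and it sends
$(z-\bar z)\Phi$ to $-\I(z-\bar z)A'''$. Therefore
\begin{equation}\label{eq:third}
\delta^2F=-\I A''',\qquad dI=-\I A'''(X-z)^2dz=\delta^2F\,(X-z)^2dz. \tag{1.1}
\end{equation}
If $F=G$, this map $I$ can thus be used in Definition~\ref{def:lift}.
\end{proof}

\section{The higher cycle and its Abel--Jacobi map}

This section rests on Lemma~\ref{lem:stokes}. We apply it three times: to define
the Abel--Jacobi map, to evaluate it on divisors, and to differentiate it.

\subsection{The cycle}\label{sec:cycle}

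For $z\in\HH'$ let $E=E_z=\C/(\Z+\Z z)$, with coordinate $u=r+sz$, where
$r,s\in\R/\Z$. The functions
\[
x=\wp(u),\qquad y=\tfrac12\wp'(u)=-\sum_{m,n\in\Z}(u+m+nz)^{-3}
\]
satisfy $y^2=x^3+ax+b$ with $b=-\frac{2\pi^6}{27}E_6(z)$. Recall that $E_6$ has
simple zeros on $\Gamma\I$, no other zeros, and limit $1$ at the cusp. Indices
$1,2$ refer to the factors of $E\times E$.

The curve $W$ consists of the affine curve $x_1+x_2=0$ and the origin $O$. On
the affine part
\begin{equation}\label{eq:circle}
(y_1-\I y_2)(y_1+\I y_2)=y_1^2+y_2^2=2b\ne0. \tag{2.1}
\end{equation}
So $f$ has no zero or pole there, and $W$ is smooth there because
$d(x_1+x_2)=2y_1du_1+2y_2du_2$ does not vanish. Near $O$, in the coordinates
$t_j=x_j^{-1/2}=u_j+\cdots$, the curve consists of two smooth branches
$t_2=\pm\I t_1$. From $y_j\sim-t_j^{-3}$ and \eqref{eq:circle} we find
\begin{equation}\label{eq:branches}
f\sim-2t_1^{-3}\quad(t_2=\I t_1),\qquad f\sim-b\,t_1^3\quad(t_2=-\I t_1).
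\tag{2.2}
\end{equation}
From now on $W=W_z$ denotes the normalization. The local description shows that
the $W_z$ form a smooth holomorphic family over $\HH'$. On $W$ the function $f$
has one triple zero and one triple pole, both lying over $O$.

\subsection{The Abel--Jacobi map}\label{sec:aj}

Choose a ray from $0$ to $\infty$ with no critical value of $f$ in its interior,
and a branch of the logarithm on its complement. The preimage $\gamma$ of the ray
consists of three arcs in $W$, running from the zero of $f$ to the pole. In
$E\times E$ they become loops at $O$.

\begin{lem}\label{lem:stokes}
Let $\eta$ be a $(1,0)$-form on $W$ which is smooth except at finitely many
points $p\notin\gamma$. Suppose that $\eta-c_p\,dt/t$ is smooth near $p$, where
$c_p\in\C$ and $t$ is a local parameter at $p$. Then
\[
\int_W\log f\;d\eta+2\pi\I\int_\gamma\eta=-2\pi\I\sum_pc_p\log f(p).
\]
\end{lem}

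\begin{proof}
A curve carries no nonzero $(2,0)$-form, so $\log f\,d\eta=d(\eta\log f)$ away
from $\gamma$ and the points $p$. Cut $W$ along $\gamma$, remove discs of radius
$\veps$ about the points $p$ and the two ends of $\gamma$, and apply the Stokes
formula. On the right bank of $\gamma$ the value of $\log f$ exceeds that on the
left by $2\pi\I$, so in the limit the banks contribute $-2\pi\I\int_\gamma\eta$.
The circle about $p$ contributes $-2\pi\I\,c_p\log f(p)$ in the limit. The
circles about the ends contribute $O(\veps\log\veps)$.
\end{proof}

Taking $\eta=du_1$ and $\eta=du_2$, we see that both periods of $\gamma$ vanish.
Since $H_1(E\times E,\Z)$ is the period lattice, $\gamma=\partial\xi$ for a
smooth integral $2$-chain $\xi$ in $E\times E$. For a translation-invariant
$2$-form $\alpha$ put
\[
N(\alpha)=\int_W\log f\;\alpha+2\pi\I\int_\xi\alpha .
\]
The choices affect $N$ only by a functional $\alpha\mapsto2\pi\I\int_C\alpha$
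with $C\in H_2(E\times E,\Z)$. This is clear for $\xi$ and for the branch of the
logarithm. If the ray turns counterclockwise through a sector $S$, then $\log f$
increases by $2\pi\I$ on $f^{-1}S$, and replacing $\xi$ by $\xi-f^{-1}S$ cancels
the change.

By definition \cite[\S2.4]{Mel}, $N(\alpha)$ is the cup product of $AJ[\cc]$ with
$\alpha$ whenever $\alpha$ has no $(0,2)$-part. The forms we need are
\[
\Omega=du_1\wedge du_2,\qquad
\theta=\frac{du_1\wedge d\bar u_2+d\bar u_1\wedge du_2}{2(z-\bar z)} .
\]
As in \cite{Mel}, embed $V$ in $H^2(E\times E,\C)$ by sending $(X-z)^2$, $Q_z$,
$(X-\bar z)^2$ to $\Omega$, $\theta$, $\overline\Omega$. The pairing on $V$ is
then minus the cup product; for instance $(Q_z,Q_z)=-\frac12$ and
$\int\theta\wedge\theta=\frac12$. Accordingly,
\begin{equation}\label{eq:dict}
\bigl(AJ[\cc],Q_z\bigr)=-N(\theta),\qquad
\bigl(AJ[\cc],(X-z)^2\bigr)=-N(\Omega). \tag{2.3}
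\end{equation}

Passing to another Weierstrass model, $(x,y)\mapsto(\kappa^2x,\kappa^3y)$,
preserves $W$ and multiplies $f$ by $\kappa^3$. This adds
$3\log\kappa\int_W\alpha$ to $N(\alpha)$. The involution $u_2\mapsto-u_2$
preserves $W$ and changes the signs of $\Omega$ and $\theta$, so
$\int_W\Omega=\int_W\theta=0$. Hence $N(\Omega)$ and $N(\theta)$ do not depend on
the model.

\subsection{Special values}

Let $Z$ be a divisor on $E\times E$ whose support avoids $O$. It meets $W$
properly, since $W$ is affine away from $O$. If $m_p$ are the intersection
multiplicities, one defines
\[
\cc\cdot Z=\prod_pf(p)^{m_p}.
\]
An arbitrary divisor is first translated away from $O$. By the next proposition
the choice of translation does not matter.

\begin{prop}\label{prop:special}
If the invariant form $\alpha$ represents the class of $Z$, then
$N(\alpha)\equiv\log(\cc\cdot Z)$ modulo $2\pi\I\Z$.
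\end{prop}

\begin{proof}
The periods of $\alpha$ are integers, so we are free to choose the ray and $\xi$.
Arrange that $\gamma$ avoids the support of $Z$, and that $\xi$ meets it
transversally at smooth points. A line bundle on a complex torus has a Hermitian
metric whose Chern form is translation-invariant \cite[Ch.~2, \S6]{GH}. Take such
a metric on $\mathcal O(Z)$ and a meromorphic section $e$ with divisor $Z$, and
put $\eta=-\frac1{2\pi\I}\partial\log\|e\|^2$.

Then $d\eta=\alpha$ away from $Z$. Locally $\eta$ is
$-\frac1{2\pi\I}d\phi/\phi$ plus a smooth form, where $\phi$ is an equation of
$Z$. The Stokes formula on $\xi$ therefore gives
$\int_\xi\alpha\equiv\int_\gamma\eta$ modulo $\Z$. Now apply
Lemma~\ref{lem:stokes}, with $c_p=-m_p/2\pi\I$.
\end{proof}

\subsection{The derivative}

As $\Omega$ vanishes on $W$, we have $N(\Omega)=2\pi\I\int_\xi\Omega$. Denote this
number by $A(z)$. To make it a function of $z$, use the coordinates $r_j,s_j$ to
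identify every $E_z\times E_z$ with $T=(\R/\Z)^4$. On a small disc $U$ about
$z_0\in\HH'$ a single ray can be used, and the arcs $\gamma_z$ vary smoothly (near
their ends, take $f^{\pm1/3}$ as a coordinate). Let $\xi_z$ be $\xi_{z_0}$ plus
the surface in $T$ swept out by $\gamma_w$ as $w$ runs along the segment from
$z_0$ to $z$. These choices define the local branches of $A$.

\begin{prop}\label{prop:deriv}
The function $A$ is an Eichler integral with integral periods, and the associated
function $\Phi$ of Lemma~\textup{\ref{lem:eichler}} equals $2\I N(\theta)$.
\end{prop}

\begin{proof}
The manifold $U\times T$ has local holomorphic coordinates $z,u_1,u_2$. The forms
\[
\omega_j=dr_j+z\,ds_j=du_j-s_j\,dz
\]
are globally defined on it and have type $(1,0)$. Extend $\Omega$ to $U\times T$
as $\omega_1\wedge\omega_2$. Then
\[
d\Omega=dz\wedge\dot\Omega,\qquad
\dot\Omega=ds_1\wedge\omega_2+\omega_1\wedge ds_2 .
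\]
Pull $\Omega$ back to the complex surface formed by the $W_z$, with local
coordinates $(z,t)$. Having type $(2,0)$, it equals $dz\wedge\beta$, where $\beta$
is a smooth multiple of $dt$. The restriction of $\beta$ to a fibre does not
depend on $t$, so we obtain a smooth $(1,0)$-form $\beta$ on each $W_z$. Since
$dz\wedge\dot\Omega=d\Omega=-dz\wedge d\beta$, we have $d\beta=-\dot\Omega$ on
$W_z$. By Lemma~\ref{lem:stokes},
\[
2\pi\I\int_\gamma\beta=\int_W\log f\;\dot\Omega .
\]

If a chain $\xi$ moves with velocity $v$, then by Cartan's formula
$\int_\xi\Omega$ has derivative
$\int_\xi\iota_vd\Omega+\int_{\partial\xi}\iota_v\Omega$. Our chains lie in the
fibres over $U$, and their boundaries move inside the surface just considered.
Hence
\[
dA=2\pi\I\Bigl(\int_\xi\dot\Omega+\int_\gamma\beta\Bigr)dz=N(\dot\Omega)\,dz .
\]
So $A$ is holomorphic and $A'=N(\dot\Omega)$. On a fibre
$ds_j=(du_j-d\bar u_j)/(z-\bar z)$, which gives
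$\dot\Omega=2\Omega/(z-\bar z)-2\theta$. Applying $N$ we obtain
$\Phi=2\I N(\theta)$.

Let $\sigma\in\Gamma$ have bottom row $(c,d)$. The isomorphism
$E_z\to E_{\sigma z}$, $u\mapsto u/(cz+d)$, is a change of Weierstrass model, and
it divides $\Omega$ by $(cz+d)^2$. The periods of $\Omega$ lie in
$\Z+\Z z+\Z z^2$. So by Section~\ref{sec:aj}, for any branches and each $z$,
\[
(cz+d)^2A(\sigma z)-A(z)=2\pi\I\,p(z)\quad\text{for some }p\in V^\Z .
\]
As $V^\Z$ is countable, one $p$ serves for uncountably many points of a given
disc, and hence for all of them.
\end{proof}

\section{The Green's function}

We now know that $F=-4\Im N(\theta)$ has properties (1) and (2). It remains to
estimate it. After the theorem we deduce the formula for the third derivative of
$A$ and compute one value.

\subsection{The estimate}

Let $\mathcal F=\{z\in\HH:|z|\ge1,\ |\Re z|\le\frac12\}$.

\begin{prop}\label{prop:estimate}
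Uniformly for $z\in\mathcal F\setminus\{\I\}$ we have
$\Im N(\theta)=-\log|b|+O(1)$.
\end{prop}

\begin{proof}
The form $\theta$ is purely imaginary, so
$\Im N(\theta)=\int_W\log|f|\;\theta/\I$. On $W$ we have $du_2=\lambda\,du_1$ with
$\lambda=-y_1/y_2$, and therefore $\theta/\I=\Im\lambda\;dr_1\wedge ds_1$. Over a
general point $u_1=u$ of $E$ lie two points $(u,\pm u_2)$ of $W$. The slopes there
are $\pm\lambda$, and the values of $f$ are $-y_2(\lambda\pm\I)$. Adding the two
contributions gives
\[
\Im N(\theta)=\int_Eh(\lambda)\,dr\,ds,\qquad
h(\lambda)=\Im\lambda\;\log\left|\frac{\lambda+\I}{\lambda-\I}\right| .
\]
The function $h$ is continuous on $\C\setminus\{\pm\I\}$. It is bounded near
$\infty$, where the logarithm is $O(1/|\lambda|)$, and it equals
$-\log|\lambda\mp\I|+O(1)$ near $\pm\I$. Using \eqref{eq:circle}, we conclude that
\[
h(\lambda)=\log\Bigl(1+\Bigl|\frac{\lambda^2}{\lambda^2+1}\Bigr|\Bigr)+O(1)
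=\log\Bigl(1+\Bigl|\frac{y^2}{2b}\Bigr|\Bigr)+O(1)
\]
with an absolute constant. Thus
\[
\Im N(\theta)=-\log|2b|+\int_E\log\bigl(|2b|+|y|^2\bigr)\,dr\,ds+O(1),
\]
and we must show that the last integral is bounded on $\mathcal F$.

For $z\in\mathcal F$ and real $r,s$ we have $|r+sz|^2\ge\frac12(r^2+s^2)$. The
series for $y$ then gives $|y|\le C(r^2+s^2)^{-3/2}$ for $|r|,|s|\le\frac12$, with
$C$ independent of $z$. Since $b$ is bounded on $\mathcal F$, the integral is
bounded above.

Outside a small disc about $\I$, the function $|b|$ has a positive lower bound on
$\mathcal F$, so the integral is bounded below there. For $z$ in that disc,
$|y|\ge C^{-1}\operatorname{dist}\bigl((r,s),\frac12\Z^2\bigr)$ with a uniform
$C$, because the zeros of $\wp'$ are the three half-periods and are simple. The
logarithm of this distance is integrable, which completes the proof.
\end{proof}

\subsection{The main theorem}

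By \eqref{eq:dict}, the following is the theorem stated in the introduction.

\begin{thm}\label{thm:main}
For all $z\in\HH'$ we have $G(z)=-4\Im N(\theta)$. Let $z\in\HH'$ be a CM point of
discriminant $D$. Then there are divisors of class $2\sqrt D\,\theta$. For each
such divisor $Z$ the number $\cc\cdot Z$ is algebraic, and
\[
\sqrt{-4D}\;\widehat G(z)\equiv2\log(\cc\cdot Z)\pmod{\pi\I\Z},\qquad
\sqrt{-4D}\;G(z)=\log|\cc\cdot Z|^4 .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:deriv} and Lemma~\ref{lem:eichler}, the function
$F=2\Re\Phi=-4\Im N(\theta)$ has properties (1) and (2). By
Proposition~\ref{prop:estimate} it equals $4\log|b|+O(1)$ on
$\mathcal F\setminus\{\I\}$. So does $G$, by (3) and (4). Hence $F-G$ is bounded,
and $F=G$ by Lemma~\ref{lem:max}.

Lemma~\ref{lem:eichler} now shows that $2\I N(\theta)$ represents $\widehat G(z)$.
For $Z$ of class $2\sqrt D\,\theta$, Proposition~\ref{prop:special} gives
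\[
\sqrt{-4D}\;\widehat G(z)\equiv2N(2\sqrt D\,\theta)\equiv2\log(\cc\cdot Z)
\pmod{\pi\I\Z}.
\]
Taking real parts we get the formula for $G(z)$.

The number $\cc\cdot Z=\exp N(2\sqrt D\,\theta)$ depends neither on $Z$ nor on the
model. It remains to find one $Z$ and one model for which it is algebraic. Let
$n>0$ be the leading coefficient of the minimal equation of $z$ over $\Z$. Then
$\mu=nz$ and $\bar\mu$ are endomorphisms of $E$, and $\mu-\bar\mu=\sqrt D$. Let
$Z=Y_\mu-Y_{\bar\mu}$, where $Y_\mu$ is the graph $u_2=\mu u_1$. For every
invariant $2$-form $\alpha$,
\[
\int_Z\alpha=2\sqrt D\int_{E\times E}\theta\wedge\alpha .
\]
Indeed, both sides equal $(z-\bar z)\sqrt D$ for $du_1\wedge d\bar u_2$ and for
$d\bar u_1\wedge du_2$, and both vanish for the other four basic forms. So $Z$ has
the required class. Translate it away from $O$ by the torsion point
$(0,\frac12)$. A CM curve has a Weierstrass model over $\overline\Q$, and its
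endomorphisms and torsion points are then defined over $\overline\Q$. In this
model $W$, $f$ and $Z$ are defined over $\overline\Q$, so
$\cc\cdot Z\in\overline\Q^\times$.
\end{proof}

\subsection{The modular form of weight four}

The next identity is the main computation of \cite{Mel}, from which the theorem is
deduced there. Here it is a consequence. The sign convention is that of
\eqref{eq:dict}.

\begin{cor}
We have
\[
\frac{d^3}{dz^3}\bigl(AJ[\cc],(X-z)^2\bigr)=-\frac12\sqrt{-4}\;\delta^2G
=(2\pi\I)^2\sqrt{-4}\;\frac{432\,E_4}{j-1728}.
\]
\end{cor}

\begin{proof}
The first equality is \eqref{eq:third}. It shows that $g=\delta^2G$, which has
weight $4$, is holomorphic on $\HH'$. Interior estimates for equation (2) bound
$(\Im z)^2|g(z)|$ by a constant times the supremum of $|G|$ on the unit hyperbolic
disc about $z$. So $g$ vanishes at the cusp. The series of \cite{GZ},
\[
G(z)=\sum_{\sigma\in\Gamma}\Bigl(2+t_\sigma\log\frac{t_\sigma-1}{t_\sigma+1}\Bigr),
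\qquad t_\sigma=1+\frac{|\sigma z-\I|^2}{2\Im\sigma z},
\]
shows that $G-4t_{\mathrm{id}}\log|z-\I|$ is smooth near $\I$, whence
$g\sim-2(z-\I)^{-2}$. Therefore $gE_6^2$ is a cusp form of weight $16$, that is, a
multiple of $E_4(E_4^3-E_6^2)$. Ramanujan's formula $E_6'=\pi\I(E_2E_6-E_4^2)$ at
$z=\I$ shows that the factor is $2\pi^2$. Thus $g=3456\pi^2E_4/(j-1728)$.
\end{proof}

\subsection{An example}

Take $z=\rho=e^{2\pi\I/3}$, so that $D=-3$ and $Z=Y_\rho-Y_{\bar\rho}$. Away from
$O$, both graphs meet $W$ transversally at the two points $x_1=x_2=0$,
$y_1=y_2=\pm\sqrt b$, and these contributions cancel. Translate $Y_\mu$, for
$\mu=\rho,\bar\rho$, by $(0,\veps)$. It then meets the two branches at $O$ where
$u_1\sim\veps/(\pm\I-\mu)$. By \eqref{eq:branches}, the product of the two values
of $f$ tends to $2b\bigl(\frac{\mu-\I}{\mu+\I}\bigr)^3$ as $\veps\to0$. Hence
\[
\cc\cdot Z=\left|\frac{\rho-\I}{\rho+\I}\right|^6=(2-\sqrt3)^6,\qquad
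G_2^{\HH/\Gamma}(\rho,\I)=4\sqrt3\,\log(2-\sqrt3).
\]
This value is known; compare \cite{Zhou}.

\end{document}
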